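# Reading a C\*-correspondence off the vacuum vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frausino, Ng and Sims proved that the Hilbert bimodule of a compact topological graph is determined by its Toeplitz algebra, gauge action and coefficient algebra. Their proof uses the classification of KMS states. We give a short proof from the definitions: if $\theta$ is an isomorphism of such triples, the bimodule isomorphism is $\xi\mapsto\theta(S_\xi)\Omega$, where $\Omega$ is the vacuum vector. The same argument works for arbitrary C\*-correspondences.

## 1. Statements and previous work

A *C\*-correspondence* over a C\*-algebra $A$ is a right Hilbert $A$-module $X$ with a left action given by a $*$-homomorphism $A\to\mathcal L(X)$. An *isomorphism* from $X$ to a correspondence $Y$ over $B$ consists of a linear bijection $U\colon X\to Y$ and a $*$-isomorphism $\rho\colon A\to B$ such that
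$$U(a\xi)=\rho(a)U(\xi),\qquad U(\xi a)=U(\xi)\rho(a),\qquad \langle U\xi,U\eta\rangle=\rho(\langle\xi,\eta\rangle).$$

The *Toeplitz algebra* $\mathcal T_X$ [P, FR] is the universal C\*-algebra generated by a copy of $A$ and elements $S_\xi$, linear in $\xi\in X$, subject to
$$aS_\xi=S_{a\xi},\qquad S_\xi a=S_{\xi a},\qquad S_\xi^*S_\eta=\langle\xi,\eta\rangle. \tag{1}$$
The *gauge action* of $\mathbb T$ is given by $\gamma_z(a)=a$ and $\gamma_z(S_\xi)=zS_\xi$. An element $t$ has *degree* $d$ if $\gamma_z(t)=z^dt$ for all $z$. An *isomorphism of triples* is a gauge-equivariant $*$-isomorphism $\theta\colon\mathcal T_X\to\mathcal T_Y$ with $\theta(A)=B$. In particular, it preserves degrees.

**Theorem A.** *Let $X$ and $Y$ be arbitrary C\*-correspondences over $A$ and $B$. They are isomorphic if and only if there is an isomorphism of triples $\theta\colon\mathcal T_X\to\mathcal T_Y$. Given $\theta$, an isomorphism $(U,\theta|_A)$ is defined by*
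$$U\xi=\theta(S_\xi)\Omega,$$
*where $\Omega$ is the vacuum vector of the Fock module of $Y$.*

A *compact topological graph* $E$ consists of compact Hausdorff spaces $E^0,E^1$, a continuous map $r\colon E^1\to E^0$ and a local homeomorphism $s\colon E^1\to E^0$. Its correspondence over $C(E^0)$ is $X(E)=C(E^1)$, with
$$(a\xi b)(e)=a(r(e))\,\xi(e)\,b(s(e)),\qquad \langle\xi,\eta\rangle(v)=\sum_{s(e)=v}\overline{\xi(e)}\eta(e).$$
The algebra $\mathcal TC^*(E)=\mathcal T_{X(E)}$ has unit $1\in C(E^0)$. Choose a finite partition of unity $(h_i)$ on $E^1$, with each $h_i$ vanishing outside an open set on which $s$ is injective. As in [FNS, §3], put
$$u_i=\sqrt{h_i},\qquad p_E=1-\sum_iS_{u_i}S_{u_i}^*.$$
The main theorem of [FNS], in its precise form, is the following.

**Theorem B** ([FNS, Theorem 3.13]). *Let $E,F$ be compact topological graphs and let $\theta\colon\mathcal TC^*(E)\to\mathcal TC^*(F)$ be an isomorphism of triples. There is a unique linear map $\theta_X\colon X(E)\to X(F)$ such that*
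$$\theta(S_\xi p_E)=S_{\theta_X(\xi)}\,p_F\qquad(\xi\in X(E)),$$
*and $(\theta_X,\theta|_{C(E^0)})$ is an isomorphism of C\*-correspondences.*

**Previous work.** Brownlowe, Laca, Robertson and Sims [BLRS] recovered a finite graph from its triple using KMS states. Bruce and Takeishi [BT, Theorem 4.17] treated countable graphs using ground states. Dor-On, Eilers and Geffen [DEG, Corollary 4.7] proved the equivalence in Theorem A when the coefficient algebras are C\*-algebras of compact operators. This covers all discrete graphs, but no infinite compact vertex space.

The only earlier proof of Theorem B that I know is that of [FNS]. It starts from Hawkins' classification of KMS states at large inverse temperature. It then finds the limits of extremal KMS states, identifies their GNS representations, and shows that the direct sum of these is faithful. Finally it characterises $p_E$ through minimal projections in those representations.

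**What is new.** The proof below needs none of those steps. It uses only the relations (1) and the existence of the Fock representation. It does not even use that this representation is faithful. Theorem A, which as far as I know is new in this generality, has no unitality, commutativity, countability, fullness or nondegeneracy hypothesis. It therefore removes the restriction on coefficients in [DEG] and covers noncompact topological graphs.

The ingredients are familiar. The Fock module is Pimsner's [P], and the limit states in [FNS] are its vacuum states. Reading a correspondence off in degree one is standard for tensor algebras (see, for example, [D]), where the degree-one subspace is exactly $X$. In $\mathcal T_X$ that subspace is generally much larger, and applying it to $\Omega$ discards the excess.

## 2. Two standard facts

**Monomials.** A *monomial* is an element of $A$ or a product
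$$S_{\xi_1}\cdots S_{\xi_m}S_{\eta_1}^*\cdots S_{\eta_n}^*\qquad(m+n\ge1).$$
Such a product has degree $m-n$. The relations (1) and their adjoints reduce every word in the generators to a monomial, so the monomials span a dense subspace of $\mathcal T_X$.

**The vacuum.** Let $\tilde A=A$ if $A$ is unital, and let $\tilde A$ be the unitisation otherwise. The *Fock module* is the Hilbert $\tilde A$-module
$$\mathcal F_X=\tilde A\oplus X\oplus X^{\otimes2}\oplus\cdots,$$
with *vacuum vector* $\Omega=1\in\tilde A$. The left action of $A$ and the adjointable creation operators $\zeta\mapsto\xi\otimes\zeta$ satisfy (1), where $\xi\otimes c$ means $\xi c$ for $c\in\tilde A$. So $\mathcal T_X$ acts on $\mathcal F_X$, with
$$a\Omega=a=\Omega a,\qquad S_\xi\Omega=\xi.$$

Let $W_z$ be the unitary that multiplies the $n$th summand by $z^n$, for $n\geq 0$. Checking on generators shows that $\gamma_z(t)$ acts as $W_ztW_z^*$. Since $W_z\Omega=\Omega$, an element $t$ of degree $d$ satisfies $W_z(t\Omega)=z^d\,t\Omega$. Hence
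$$t\text{ of degree }d\quad\Longrightarrow\quad
\begin{cases}t\Omega\text{ lies in the $d$th summand}&\text{if }d\ge0,\\ t\Omega=0&\text{if }d<0.\end{cases} \tag{2}$$

## 3. Proof of Theorem A

Let $\theta$ be an isomorphism of triples. Since $\theta(S_\xi)$ has degree one, (2) shows that $U\xi=\theta(S_\xi)\Omega$ defines a linear map $U\colon X\to Y$. By (1),
$$\begin{aligned}
U(a\xi)&=\theta(a)\theta(S_\xi)\Omega=\theta(a)\,U\xi,\\
U(\xi a)&=\theta(S_\xi)\theta(a)\Omega=(U\xi)\,\theta(a),\\
\langle U\xi,U\eta\rangle&=\langle\Omega,\theta(S_\xi^*S_\eta)\Omega\rangle=\theta(\langle\xi,\eta\rangle).
\end{aligned}$$
Thus $U$ is an isometric bimodule map, and its range is closed.

For surjectivity, let $Q$ be the projection of $\mathcal F_Y$ onto the summand $Y$. We claim that
$$Q\,\theta(t)\Omega\in U(X)\qquad\text{for all }t\in\mathcal T_X.$$
Since $U(X)$ is a closed subspace, it suffices to consider a monomial $t$.

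- If $t$ ends in some $S_\eta^*$, then $\theta(t)\Omega=0$ by (2), because $\theta(S_\eta^*)$ has degree $-1$.
- If $t$ has degree other than one, then $Q\theta(t)\Omega=0$ by (2).
- Otherwise $t=S_\xi$ for some $\xi$, and $Q\theta(t)\Omega=U\xi$.

This proves the claim. Given $y\in Y$, take $t=\theta^{-1}(S_y)$ to get $y=QS_y\Omega\in U(X)$.

Conversely, let $(U,\rho)$ be an isomorphism of correspondences. By universality, $a\mapsto\rho(a)$ and $S_\xi\mapsto S_{U\xi}$ define a homomorphism $\mathcal T_X\to\mathcal T_Y$, whose inverse comes from $(U^{-1},\rho^{-1})$. It is gauge-equivariant and maps $A$ onto $B$. ∎

## 4. Proof of Theorem B

We show that the isomorphism $U$ of Theorem A is the unique map satisfying the stated formula.

Since $s$ is injective on the set where $u_i\neq0$, we have
$$\Big(\sum_iu_i\langle u_i,\xi\rangle\Big)(e)=\sum_ih_i(e)\xi(e)=\xi(e).$$
By (1) this gives $p_ES_\xi=0$, and so $S_\xi^*p_E=0$. It follows that
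$$tp_E=0\ \text{ if $t$ has degree }-1,\qquad tp_E=S_{t\Omega}\,p_E\ \text{ if $t$ has degree }1. \tag{3}$$
Indeed, applying the contraction $t\mapsto\int_{\mathbb T}z^{-d}\gamma_z(t)\,dz$ shows that every element of degree $d$ lies in the closed span of the monomials of degree $d$. So we may assume that $t$ is a monomial. If it ends in some $S_\eta^*$, it annihilates both $p_E$ and $\Omega$. The only other monomials of degree $\pm1$ are the $S_\xi$, and $S_\xi\Omega=\xi$. This proves (3), which holds equally for $F$.

Each $\theta(S_{u_i}^*)$ has degree $-1$, so (3) gives
$$\theta(p_E)p_F=p_F-\sum_i\theta(S_{u_i})\theta(S_{u_i}^*)p_F=p_F.$$
The same argument for $\theta^{-1}$ gives $\theta^{-1}(p_F)p_E=p_E$, that is, $p_F\theta(p_E)=\theta(p_E)$. The products $\theta(p_E)p_F$ and $p_F\theta(p_E)$ are adjoints of each other, so $\theta(p_E)=p_F$. By (3) again,
$$\theta(S_\xi p_E)=\theta(S_\xi)p_F=S_{U\xi}\,p_F.$$

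Finally, $p_F\Omega=\Omega$ by (2), so $S_yp_F\Omega=y$ for every $y\in X(F)$. Thus $S_yp_F$ determines $y$, which gives uniqueness. ∎

## 5. Complements

The proofs of both theorems are complete. For completeness, we also derive the other reconstruction statements of [FNS].

**The bimodule inside the triple** ([FNS, Lemma 3.12]). If $tq=0$ for every $t$ of degree $-1$, then $p_Eq=q$ by the definition of $p_E$. By (3) this applies to $q=p_E$. Hence $p_E$ is a projection, and *it is the largest projection $q$ such that $tq=0$ for all $t$ of degree $-1$.* In particular, it does not depend on the partition of unity.

For $a\in C(E^0)$ we have $p_Ea(1-p_E)=\sum_ip_ES_{au_i}S_{u_i}^*=0$. Applying this also to $a^*$ shows that $p_E$ commutes with $a$. The map $a\mapsto ap_E$ is injective because $ap_E\Omega=a$. By §4, the map $\xi\mapsto S_\xi p_E$ is then a bimodule bijection
$$X(E)\longrightarrow\{tp_E: t\text{ has degree }1\},$$
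and $(S_\xi p_E)^*(S_\eta p_E)=\langle\xi,\eta\rangle p_E$. This describes $X(E)$ and its inner product in terms of the triple alone.

**The graph.** Topological graphs $E$ and $F$ are *locally conjugate* [DR] if, after identifying $E^0$ with $F^0$ by a homeomorphism, every vertex has a neighbourhood $W$ admitting a homeomorphism $s_E^{-1}(W)\to s_F^{-1}(W)$ that preserves $r$ and $s$. The following is in [FNS, §4], and the passage from bimodules to graphs goes back to [DR]. The proof is a condensed form of the determinant argument in [FNS].

**Corollary.** *Compact topological graphs with isomorphic triples are locally conjugate. If their vertex spaces are totally disconnected, the graphs are isomorphic.*

*Proof.* Take $U$ from Theorem A, and identify $E^0=F^0$ so that $\theta$ is the identity on $C(E^0)$. Fix a vertex $v$. A local homeomorphism of compact Hausdorff spaces is a finite covering, possibly with empty fibres. So over some open neighbourhood $W$ of $v$, the edge spaces split into disjoint open sheets, given by continuous sections $e_1,\dots,e_n$ of $s_E$ and $f_1,\dots,f_m$ of $s_F$.

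For $w\in W$, the restriction map $X(E)\to\ell^2(s_E^{-1}(w))$ is onto, and the image of $\xi$ has squared norm $\langle\xi,\xi\rangle(w)$. The same holds for $F$. Hence $m=n$, and there is a unitary matrix $c(w)$ with
$$(U\xi)(f_i(w))=\sum_jc_{ij}(w)\,\xi(e_j(w)).$$
Choosing $\xi$ equal to $1$ near $e_j(w)$ and $0$ near the other points of that fibre shows that $c_{ij}$ is continuous at $w$. Since $U$ preserves the left action,
$$a(r(f_i(w)))\,c_{ij}(w)=c_{ij}(w)\,a(r(e_j(w)))\qquad(a\in C(E^0)).$$
Thus $c_{ij}(w)\ne0$ implies $r(f_i(w))=r(e_j(w))$.

Some term in the expansion of $\det c(v)$ is nonzero. After renumbering the $f_i$ and shrinking $W$, we may therefore assume that no $c_{ii}$ vanishes anywhere on $W$. Then $e_i(w)\mapsto f_i(w)$ is the required homeomorphism.

If $E^0$ is totally disconnected, refine the cover by these sets $W$ to a finite clopen partition. The restricted homeomorphisms combine to give a graph isomorphism. ∎
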